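\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ua}{\mathcal{U}_{\triangle}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ev}{\mathcal{E}v}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ol}{\overline{\lambda}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tr}{tr}

\title[Evaluation 2-functors in all ranks]{Evaluation 2-functors for Kac--Moody 2-categories of type $A$ in all ranks}
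\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$ and over every field, we categorify the evaluation map from extended quantum affine $\mathfrak{sl}_n$ to quantum $\mathfrak{gl}_n$ by a 2-functor, and we extend this 2-functor to the homotopy 2-category of bounded complexes. For $n\geq 3$ we also determine which scalars in the affine Kac--Moody 2-category allow such a 2-functor. This proves three conjectures of Mackaay, Macpherson and Vaz, who constructed the 2-functor for $n=3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jimbo's evaluation map \cite{Ji} turns representations of quantum $\mathfrak{gl}_n$ into representations of quantum affine $\mathfrak{sl}_n$. The resulting \emph{evaluation representations} are basic examples in the finite-dimensional theory of quantum affine algebras, see \cite[Chapter 12]{CP}. They have level zero, which puts them outside the categorification of highest weight modules by cyclotomic KLR algebras.

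The source and the target of the evaluation map are categorified by Kac--Moody 2-categories $\tilde{\U}_\triangle(n)$ and $\tilde{\U}(n)$, in the sense of Khovanov--Lauda \cite{KL3} and Rouquier \cite{Ro}. Mackaay, Macpherson and Vaz \cite{MMV} conjectured that, for every $n>2$, the evaluation map lifts to a 2-functor
\[
\Ev\colon \tilde{\U}_\triangle(n)\to K^b(\tilde{\U}(n)),
\]
and that $\Ev$ extends to $K^b(\tilde{\U}_\triangle(n))$. In their appendix they also conjectured that, for odd $n$, there is no evaluation 2-functor if the affine 2-category is defined with Khovanov and Lauda's original scalars. They proved the first conjecture for $n=3$, using the categorified braid group action of \cite{ALLR}. As far as we know, the rest has remained open.

We prove all three conjectures. Theorem~\ref{thm:main} gives $\Ev$ and its extension for all $n\geq 2$, over any field. Theorem~\ref{thm:scalars} shows that the scalars used in \cite{MMV} are, up to rescaling, the only ones for which there is any graded 2-functor at all to $K^b(\tilde{\U}(n))$.

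Our proof uses neither the braid group action nor the case $n=3$. The image of the affine generator $F_n$ is a projective resolution of a single module over a KLR algebra of finite type, so the new crossings can be constructed as module homomorphisms. We then describe the 2-morphisms between the relevant complexes (Lemma~\ref{lem:key}). They are so constrained that the remaining relations follow from the bubble slides and one identity in the Grothendieck group. The same lemma shows that there are no morphisms of negative homological degree, and this removes the obstructions to extending $\Ev$ to complexes.

Several ingredients are due to others. The module in question is a root module, and the nil-Hecke action on its powers is a case of a theorem of Brundan, Kleshchev and McNamara \cite{BKM}. Its commutation with other modules comes from the $R$-matrices of Kang, Kashiwara and Kim \cite{KKK}, and is an affinized instance of the central objects in \cite{KKOP}. We derive the precise statements we need. The idea of deducing relations from the size of 2-morphism spaces is that of Cautis and Lauda \cite{CL}, and the passage from a vanishing theorem to a functor on complexes is a standard truncation argument, as in \cite{Ke}. Related constructions are the evaluation functor for Soergel bimodules \cite{MMiV} and Qunell's 2-representations of the positive half of a quantum affine algebra \cite{Qu}.

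Sections~\ref{sec:decat} and~\ref{sec:KM} recall the evaluation map and the 2-categories. In Section~\ref{sec:ev} we define $\Ev$ and state the main theorem. Section~\ref{sec:tools} studies the 2-morphisms between our complexes, and Section~\ref{sec:proof} contains the proof of the main theorem. Appendix~\ref{sec:scalars} deals with the choice of scalars.

\section{The decategorified setting}\label{sec:decat}

Fix $n\geq 2$ and $t\in\bZ$. Put $I=\{1,\dots,n-1\}$ and $\hat I=I\cup\{n\}$, which we identify with $\bZ/n\bZ$. Weights are elements of $\bZ^n$, with its standard basis $e_i$ and inner product. For $i,j\in\hat I$ put
\[
\alpha_i=e_i-e_{i+1},\qquad i\cdot j=(\alpha_i,\alpha_j),\qquad \ol_i=(\lambda,\alpha_i).
\]
Thus $\alpha_1+\dots+\alpha_{n-1}=-\alpha_n$. The idempotented $\mathbb{Q}(q)$-algebra $\dot{\mathbf U}_\triangle(n)$ is generated by $1_\lambda$, $E_i1_\lambda=1_{\lambda+\alpha_i}E_i$ and $F_i1_\lambda=1_{\lambda-\alpha_i}F_i$, for $i\in\hat I$. Its relations are $(E_iF_j-F_jE_i)1_\lambda=\delta_{ij}[\ol_i]1_\lambda$ and the quantum Serre relations. Using only the colours $i\in I$ gives $\dot{\mathbf U}(n)$, the idempotented quantum $\mathfrak{gl}_n$.

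For $\xi\in\{0,1\}^{n-2}$, let $|\xi|$ be the sum of its entries and put
\[
E_\xi=E_{n-1}^{1-\xi_{n-2}}\cdots E_2^{1-\xi_1}\,E_1\,E_2^{\xi_1}\cdots E_{n-1}^{\xi_{n-2}}.
\]
So $E_{a+1}$ stands to the left of $E_a$ exactly when $\xi_a=0$. Let $F_\xi$ be the reversed word in the letters $F_i$, and put $S(\lambda)=\lambda_1+\lambda_n+t-1$. Note that $S(\lambda+\alpha_n)=S(\lambda)$. The \emph{evaluation map} is the homomorphism $\ev\colon\dot{\mathbf U}_\triangle(n)\to\dot{\mathbf U}(n)$ which fixes $1_\lambda$ and the generators of colour $i\in I$, and satisfies
\begin{equation}\label{eq:ev}
\ev(E_n1_\lambda)=q^{S(\lambda)}\sum_\xi(-q)^{|\xi|}F_\xi1_\lambda,\qquad
\ev(F_n1_\lambda)=q^{-S(\lambda)}\sum_\xi(-q)^{-|\xi|}E_\xi1_\lambda,
\end{equation}
see \cite{Ji} and \cite[Section 2.2]{MMV}. We will use that it is a homomorphism only through the identity
\begin{equation}\label{eq:comm}
\bigl(\ev(E_n)\ev(F_n)-\ev(F_n)\ev(E_n)\bigr)1_\lambda=[\ol_n]1_\lambda .
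\end{equation}

\section{Kac--Moody 2-categories}\label{sec:KM}

Let $\kk$ be a field. All 2-categories are additive, $\kk$-linear and equipped with a grading shift $\langle1\rangle$, which categorifies $q$. All 2-functors are linear and commute with this shift. As usual, we suppress associativity constraints and do not distinguish between 2-functors and pseudofunctors. We write $\HOM(X,Y)=\bigoplus_d\Hom(X,Y\langle d\rangle)$ and $\END(X)=\HOM(X,X)$, and often omit weights and grading shifts. On a composite 1-morphism, $x_r$ is the dot on the $r$th factor from the left, and $\tau_r$ is the crossing of the factors $r$ and $r+1$.

\subsection{Definition}
For $i\neq j$ in $\hat I$, put
\[
Q_{ij}(u,v)=(u-v)^{\delta_{i,j+1}}(v-u)^{\delta_{j,i+1}},
\]
and put $Q_{ii}=0$. Then $Q_{ij}(u,v)=Q_{ji}(v,u)$, and for every $i\in \hat I$ we have
\begin{equation}\label{eq:prodQ}
\prod_{j\in\hat I\setminus\{i\}}Q_{ij}(u,v)=-(u-v)^2 .
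\end{equation}
We use Rouquier's presentation \cite{Ro}, as formulated in \cite[Definition 1.1]{Br}.

\begin{defn}\label{def:KM}
The 2-category $\Ua=\tilde\U_\triangle(n)$ has objects $\lambda\in\bZ^n$. Its generating 1-morphisms are $E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and $F_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$, for $i\in\hat I$. Its generating 2-morphisms are
\[
x\colon E_i\to E_i,\quad \tau_{ij}\colon E_iE_j\to E_jE_i,\quad \eta\colon\one_\lambda\to F_iE_i\one_\lambda,\quad \epsilon\colon E_iF_i\one_\lambda\to\one_\lambda,
\]
of degrees $2$, $-i\cdot j$, $1+\ol_i$ and $1-\ol_i$. Put
\[
\sigma_{ij}=(F_jE_i\epsilon)\circ(F_j\tau_{ji}F_j)\circ(\eta E_iF_j)\colon E_iF_j\to F_jE_i .
\]
The relations are the following.
\begin{enumerate}[(R1)]
\item $\eta$ and $\epsilon$ are the unit and counit of an adjunction.
\item On $E_iE_j$ we have $\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij}$.
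\item On $E_iE_j$ we have $\tau^2=Q_{ij}(x_1,x_2)$.
\item On $E_iE_jE_k$ we have
\[
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\,\overline Q_{ij},\quad\text{where}\quad \overline Q_{ij}=\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.
\]
\item $\sigma_{ij}$ is invertible for $i\neq j$.
\item With $h=\ol_i$, the following 2-morphism is invertible:
\begin{align*}
(\sigma_{ii},\epsilon,\epsilon x_1,\dots,\epsilon x_1^{h-1})^{T}&\colon E_iF_i\one_\lambda\to F_iE_i\one_\lambda\oplus\one_\lambda^{\oplus h}&&\text{if }h\geq0,\\
(\sigma_{ii},\eta,x_2\eta,\dots,x_2^{-h-1}\eta)&\colon E_iF_i\one_\lambda\oplus\one_\lambda^{\oplus -h}\to F_iE_i\one_\lambda&&\text{if }h\leq0.
\end{align*}
\end{enumerate}
The 2-category $\U=\tilde\U(n)$ is defined in the same way, with colours in $I$.
\end{defn}

These are the 2-categories of \cite{MSV,MT} used in \cite{MMV} (where $n\geq 3$). Indeed, Brundan's Main Theorem \cite{Br} says that Rouquier's presentation and the diagrammatic presentation of \cite{KL3,CL} define isomorphic 2-categories, by an isomorphism fixing $x,\tau,\eta,\epsilon$. To pass from \cite{CL} to \cite{MSV,MT}, multiply the unit and counit of the second adjunction of $E_i\one_\lambda$ by $(-1)^{\lambda_{i+1}-1}$; compare \cite{BHLW,La}. Brundan assumes that the simple roots are linearly independent, which is harmless. Both presentations lift to the weight lattice $\bZ^n\oplus\bZ\delta$, where $\delta$ is the null root, and his isomorphism commutes with the free action of $\bZ\delta$, so it descends.

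\subsection{Some additional relations}
We give $\U$ the cups and caps of \cite{MSV,MMV}, for which it is pivotal. Hence
\[
\K:=K^b(\U)
\]
is pivotal too: the dual $X^*$ of a complex is formed termwise, and its cups and caps are the sums of those of its terms, with the usual Koszul signs. In particular, string diagrams in $\K$ are invariant under isotopy. We write $f^*$ for the rotation of $f$ by $180^\circ$.

Let $a_{i,r}$ be the counterclockwise $i$-bubble with $r$ dots, which is a fake bubble for $r<0$. Put $A_i(u)=\sum_{r\in\bZ}a_{i,r}u^{-r-1}$. The corresponding clockwise series is $-A_i(u)^{-1}$. The bubble slides \cite[Section 3.2]{MMV} read
\begin{equation}\label{eq:slide}
E_jA_i(u)=Q_{ij}(u,x)A_i(u)E_j\quad(j\neq i),\qquad E_iA_i(u)=-(u-x)^{-2}A_i(u)E_i .
\end{equation}

Let $X$ and $Y$ be words in the $E_i$ and $F_i$, $i\in I$. A \emph{pairing} is a matching of their letters which can be realized by coloured, oriented strands in a diagram from $X$ to $Y$. Such a diagram is \emph{minimal} if it has no closed components, no strand crosses itself, and any two strands cross at most once. The following is Khovanov and Lauda's nondegeneracy theorem \cite[Section 3.2 and Theorem 1.3]{KL3}, transported to $\U$ by the rescalings in \cite{MSV,La}.

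\begin{thm}\label{thm:basis}
The algebra $\Pi_\lambda=\END(\one_\lambda)$ is the polynomial algebra on the bubbles of positive degree of either fixed orientation. For each pairing of $X$ and $Y$, choose a minimal diagram and a point on each strand away from the crossings. These diagrams, with arbitrary numbers of dots at the chosen points, form a $\Pi_\lambda$-basis of $\HOM(X\one_\lambda,Y\one_\lambda)$.
\end{thm}

Finally, let $\R$ be the KLR category of type $A_{n-1}$, that is, the additive graded monoidal category generated by the $E_i$, $x$ and $\tau_{ij}$, for $i,j\in I$, subject to (R2)--(R4). Any identity in $K^b(\R)$ gives one in $\K$ at every weight.

\section{The evaluation 2-functor}\label{sec:ev}

\subsection{The complexes $G$ and $H$}
For an ordering $\ba$ of $I$, let $E_\ba$ be the corresponding word, and let $y_i$ be the dot on its letter $E_i$. All colours in such a word are distinct, so dots slide through crossings and the braid relations hold without correction terms. By \cite[Theorem 2.5]{KL1},
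\[
\HOM_\R(E_\ba,E_\bb)=\kk[y_1,\dots,y_{n-1}]\,\psi_{\bb,\ba},
\]
where $\psi_{\bb,\ba}$ is the reduced permutation diagram.

Let $G$ be the complex with $E_\xi\langle-|\xi|\rangle$ in homological degree $-|\xi|$, for all $\xi\in\{0,1\}^{n-2}$. If $\xi'$ arises from $\xi$ by changing $\xi_a=1$ to $0$, then the component $E_\xi\to E_{\xi'}$ of the differential is $(-1)^{\xi_1+\dots+\xi_{a-1}}\psi_{\xi',\xi}$. All other components vanish. The term of degree zero is $E_\w$, with $\w=(n-1,\dots,2,1)$, and we denote its inclusion by $\pi\colon E_\w\to G$.

Let $H=G^*$. It has $F_\xi\langle|\xi|\rangle$ in homological degree $|\xi|$, and $\pi^*\colon H\to F_\w:=F_1\cdots F_{n-1}$ is the projection onto its term of degree zero. We denote the cups and caps by
\[
\eta\colon\one\to GH,\qquad\epsilon\colon HG\to\one,\qquad\eta'\colon\one\to HG,\qquad\epsilon'\colon GH\to\one .
\]

The 2-morphisms in the next proposition are constructed in Section~\ref{sec:root}.

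\begin{prop}\label{prop:cross}
The following statements hold in $K^b(\R)$.
\begin{enumerate}[(a)]
\item The chain endomorphisms $y_1,\dots,y_{n-1}$ of $G$ all have the same class $z$.
\item There is a $\partial\in\END(GG)$, of degree $-2$, such that $z$ and $\partial$ satisfy {\upshape(R2)--(R4)} for equal colours.
\item There are isomorphisms $c_i\colon E_iG\to GE_i$, of degree $\delta_{i,n-1}-\delta_{i,1}$, whose composites $c_X\colon XG\to GX$ are natural in $X\in\R$. Moreover, $c_i$ commutes with $z$, and $(Gc_i)\circ(c_iG)\colon E_iGG\to GGE_i$ commutes with $\partial$.
\item For one choice of sign, the involution $s=\pm(1-(z_1-z_2)\partial)$ of $GG$ satisfies $s\circ(\pi G)=(G\pi)\circ c_{E_\w}$.
\end{enumerate}
\end{prop}

Put $c_G=s$. For $X\in\R$ or $X=G$, rotate $c_X$ and its inverse to get
\begin{align*}
\beta_X&=(\epsilon XH)\circ(Hc_XH)\circ(HX\eta)\colon HX\to XH,\\
\beta'_X&=(HX\epsilon')\circ(Hc_X^{-1}H)\circ(\eta'XH)\colon XH\to HX .
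\end{align*}
By Proposition~\ref{prop:cross}, both are natural with respect to the morphisms of $\R$ and with respect to $\pi$. For a word $X$ in the $E_i$, they are the composites of the corresponding maps for its letters.

\subsection{The definition of $\Ev$}
On objects, and on all generators with colours in $I$, the 2-functor $\Ev$ is the identity. On the remaining 1-morphisms we put
\[
\Ev(E_n\one_\lambda)=H\one_\lambda\langle S(\lambda)\rangle,\qquad \Ev(F_n\one_\lambda)=G\one_\lambda\langle-S(\lambda)\rangle .
\]
The cup and cap of colour $n$ are sent to $\eta$ and $\epsilon$. The dot of colour $n$ and the remaining crossings are mapped by
\[
x\mapsto z^*,\qquad\tau_{nn}\mapsto-\partial^*,\qquad\tau_{ni}\mapsto\beta_{E_i},\qquad\tau_{in}\mapsto\beta'_{E_i}\qquad(i\in I).
\]
For $n=3$ the two complexes are those of \cite{MMV}, up to isomorphism. We have not compared the signs on 2-morphisms.

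\begin{thm}\label{thm:main}
Let $n\geq2$, let $t\in\bZ$, and let $\kk$ be any field.
\begin{enumerate}[(a)]
\item $\Ev\colon\tilde\U_\triangle(n)\to K^b(\tilde\U(n))$ is a well-defined 2-functor, and it categorifies $\ev$.
\item For all parallel 1-morphisms $X,Y$ of $\tilde\U_\triangle(n)$ and all $k<0$, we have
\[
\HOM_\K(\Ev(X),\Ev(Y)[k])=0 .
\]
\item There is a 2-functor $K^b(\tilde\U_\triangle(n))\to K^b(\tilde\U(n))$, exact on all morphism categories, whose restriction to $\tilde\U_\triangle(n)$ is isomorphic to $\Ev$.
\end{enumerate}
\end{thm}

Recall that $\U$ acts on the projective modules over cyclotomic KLR algebras, categorifying the irreducible representations of quantum $\mathfrak{gl}_n$ \cite{KK,We}. By Theorem~\ref{thm:main}, the whole of $K^b(\Ua)$ acts on their bounded homotopy categories, and these actions categorify the corresponding evaluation representations.

\section{The 2-morphisms between the complexes}\label{sec:tools}

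\subsection{The root module}\label{sec:root}
In this subsection we prove Proposition~\ref{prop:cross}.

Let $\ba$ be an ordering of $I$. In the basis $\psi_{\xi,\ba}$, the complex $\HOM_\R(E_\ba,G)$ is the Koszul complex over $\kk[y_1,\dots,y_{n-1}]$ of the sequence $f_1,\dots,f_{n-2}$, where $f_a=y_{a+1}-y_a$ if $a+1$ precedes $a$ in $\ba$, and $f_a=1$ otherwise. This follows from (R3). Hence
\begin{equation}\label{eq:Koszul}
H^k\bigl(\HOM_\R(E_\ba,G)\bigr)=\begin{cases}\kk[z]\,\pi&\text{if }k=0\text{ and }\ba=\w,\\0&\text{otherwise,}\end{cases}
\end{equation}
and every $y_i$ acts on $\kk[z]\pi$ as $z$.

By a module we mean a contravariant graded linear functor on $\R$. The elements of the projective module $P_X=\HOM_\R(-,X)$ are linear combinations of diagrams with top boundary $X$. We abbreviate $P_{E_i}$ to $P_i$ and $P_{E_\w}$ to $P_\w$. The convolution product $\star$ satisfies $P_X\star P_Y=P_{XY}$ and is exact in each variable, since $M\star N$ is a sum of copies of $M\otimes N$ indexed by shuffles \cite[Section 2.6]{KL1}.

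By \eqref{eq:Koszul}, $G$ is a projective resolution of a module $\Delta=\kk[z]$ concentrated on the word $\w$. The surjection $\pi\colon P_\w\to\Delta$ kills all diagrams with a crossing at the top. More generally, a word in the $E_i$ and $G$ resolves the corresponding product of the $P_i$ and $\Delta$. Morphisms in $K^b(\R)$ between such words are therefore the same as module homomorphisms between such products, compatibly with both compositions. This proves (a), and lets us prove (b)--(d) for modules. Each of these products is free over the polynomial ring generated by the dots of its factors. We will use this repeatedly to cancel polynomials.

Put $\varphi=\tau$ on $E_iE_j$ for $i\neq j$, and $\varphi=1-(x_1-x_2)\tau$ on $E_iE_i$. By \cite[Section 1.3]{KKK}, these intertwiners satisfy the braid relations, dots and crossings slide through them, and $\varphi^2=Q_{ij}(x_1,x_2)+\delta_{ij}$. Crossing all strands of one factor past those of the other by means of $\varphi$ gives homomorphisms
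\[
R_{M,N}\colon M\star N\to N\star M,
\]
which are natural in $M$ and $N$ and satisfy the hexagon identities.

\smallskip\noindent\emph{Construction of $c_i$.}
Let $y$ be the dot of $P_i$, and put $d_i=1-\delta_{i,n-1}$ and $d_i'=1-\delta_{i,1}$. The maps $R_{P_i,\Delta}$ and $R_{\Delta,P_i}$ have degree $d_i+d_i'$, and their composite in either order is
\begin{equation}\label{eq:RR}
\prod_{j\in I\setminus\{i\}}Q_{ij}(y,z)=(z-y)^{d_i}(y-z)^{d'_i}.
\end{equation}
The image of the generator under $R_{P_i,\Delta}$ is a diagram in which one $i$-strand crosses the strands $n-1,\dots,1$ in turn. It contains exactly one intertwiner of the form $1-(x_1-x_2)\tau$. The second summand contributes a multiple of $z-y$. If $i<n-1$, the first summand contributes zero, because the preceding crossing, of colours $i$ and $i+1$, then slides to the top and lies inside the word $\w$. Thus $R_{P_i,\Delta}=(z-y)^{d_i}c_i$ for a unique homomorphism $c_i$, of degree $d_i'-d_i$. In the same way $R_{\Delta,P_i}=(y-z)^{d'_i}c'_i$, and \eqref{eq:RR} gives $c'_i=c_i^{-1}$.

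For a word $X$, the map $R_{P_X,\Delta}$ is $c_X$ times $\prod_r(z-x_r)$, where $r$ runs over the letters of $X$ of colour less than $n-1$. This polynomial is symmetric in the dots of each colour, so it commutes with all morphisms of $\R$. Naturality of $R$ now shows that $c_X$ is natural in $X$ and commutes with $z$.

\smallskip\noindent\emph{Construction of $\partial$.}
Naturality of $R$ with respect to $\pi$ gives
\begin{align*}
R_{\Delta,\Delta}\circ(\pi\star\Delta)&=(z_1-z_2)^{n-2}\,(\Delta\star\pi)\circ c_{E_\w},\\
R_{\Delta,\Delta}\circ(\Delta\star\pi)&=(z_1-z_2)^{n-2}\,(\pi\star\Delta)\circ c_{E_\w}^{-1}.
\end{align*}
Since $\pi$ is onto, $R_{\Delta,\Delta}=(z_1-z_2)^{n-2}s$ for a homomorphism $s$ of degree zero, which satisfies the equation in (d) and $s^2=1$. Like $R_{\Delta,\Delta}$, it exchanges $z_1$ and $z_2$ and satisfies the braid relation.

Only two shuffles of $\w$ with itself produce the word $\w\w$. So $(\Delta\star\Delta)(E_\w E_\w)$ is free over $\kk[z_1,z_2]$ on the generator $v$ and the diagram $v'$ which exchanges the two blocks. Expand the $n-1$ intertwiners of equal colours in $R_{\Delta,\Delta}(v)$. The term with the maximal number of crossings is $\pm(z_1-z_2)^{n-1}v'$, and all other terms lie in $\kk[z_1,z_2]v$. For degree reasons,
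\[
s(v)=\gamma v\pm(z_1-z_2)v'\quad\text{with }\gamma\in\kk .
\]
Thus $s\equiv\gamma$ modulo $z_1-z_2$, and $s^2=1$ forces $\gamma=\pm1$. We may therefore define
\[
\partial=(z_1-z_2)^{-1}(1-\gamma s).
\]
This is the divided difference operator for the action of the symmetric group generated by $\gamma s$. Hence it satisfies the nil-Hecke relations, which proves (b) and (d).

Finally, $R_{P_i,\Delta\star\Delta}$ commutes with $\partial$, by naturality. It equals the composite in (c) times $(z_1-y)^{d_i}(z_2-y)^{d_i}$. This factor is symmetric in $z_1$ and $z_2$, so it commutes with $\partial$ and can be cancelled. This completes the proof of Proposition~\ref{prop:cross}.\qed

\subsection{Vanishing and freeness}
Let $X$ and $Y$ be parallel 1-morphisms of $\K$ which are words in $G$, $H$ and the $E_i,F_i$ with $i\in I$. Call the letters $E_i,G$ of $Y$ and the letters $F_i,H$ of $X$ \emph{terminal}. They are the letters at which the oriented strands of a diagram from $X$ to $Y$ end. Let $X^\flat$ and $Y^\flat$ be obtained by replacing each non-terminal $G$ by $E_\w$ and each non-terminal $H$ by $F_\w$. Composition with $\pi$ and $\pi^*$ gives a map
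\[
\flat\colon\HOM_\K(X,Y)\to\HOM_\K(X^\flat,Y^\flat).
\]
Let $\Pi$ be the algebra of bubbles in the rightmost region, or else in the leftmost one. Let $T$ be the polynomial algebra over $\Pi$ generated by the dots on the terminal letters, one dot for each letter. The map $\flat$ is $T$-linear.

Now replace every $G$ and $H$ by $E_\w$ and $F_\w$. Call a pairing of the resulting words \emph{admissible} if, in a minimal diagram, no two strands ending in the same terminal letter cross. Composing a chosen minimal diagram with $\pi$ and $\pi^*$ at the terminal letters gives an element of $\HOM_\K(X^\flat,Y^\flat)$.

\begin{lem}\label{lem:key}
\begin{enumerate}[(a)]
\item $\HOM_\K(X,Y[k])=0$ for $k<0$.
\item The map $\flat$ is injective.
\item $\HOM_\K(X^\flat,Y^\flat)$ is a free $T$-module, with a basis given by the admissible pairings.
\end{enumerate}
In particular, $\HOM_\K(X,Y)$ is torsion-free over $T$.
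\end{lem}

\begin{proof}
By adjunction we may assume that $X=\one_\lambda$, replacing $Y$ by $X^*Y$ or by $YX^*$ according to the choice of $\Pi$. We have to compute the cohomology of the complex $\HOM_\U(\one_\lambda,Y)$.

Suppose first that $H$ does not occur in $Y$, and that $G$ occurs $m$ times. For orderings $\bb_1,\dots,\bb_m$ of $I$, let $Y(\bb)$ be the word in which these letters are replaced by the \emph{blocks} $E_{\bb_1},\dots,E_{\bb_m}$. Call a pairing of $\one_\lambda$ and $Y(\bb)$ \emph{straight} if no two strands ending in the same block cross in a minimal diagram.

No strand starts in a block. Hence every pairing arises from a unique straight pairing $p$, for some orderings $\ba_1(p),\dots,\ba_m(p)$, by permuting the endpoints within each block. Take a minimal diagram for $p$ and stack reduced permutation diagrams on its blocks. The result is again minimal, because each strand meets at most one block. Use these diagrams in Theorem~\ref{thm:basis}, and put the dots at the ends of the strands. The theorem then says that composition is an isomorphism
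\[
\bigoplus_{p\text{ straight}}\Pi_\lambda[\mathbf x]\otimes\bigotimes_{r=1}^m\HOM_\R(E_{\ba_r(p)},E_{\bb_r})\xrightarrow{\ \sim\ }\HOM_\U(\one_\lambda,Y(\bb)),
\]
where $\mathbf x$ denotes the dots on the letters $E_i$ of $Y$. This isomorphism is natural in each $E_{\bb_r}$, so we may replace each $E_{\bb_r}$ by $G$. By \eqref{eq:Koszul}, the cohomology of $\HOM_\U(\one_\lambda,Y)$ is concentrated in degree zero. It is free over $T$ on those $p$ for which all $\ba_r(p)$ equal $\w$, and these are the admissible pairings. Applied to $Y^\flat$, this proves (c).

For general $Y$, the map $Y\to Y^\flat$ is a termwise split surjection of complexes. Filter its kernel $N$ by the total homological degree of the letters $H$. The subquotients are sums of grading shifts of complexes $Y'[-d]$, where $d\geq1$ and $Y'$ is a word without $H$. By the previous paragraph, $\HOM_\U(\one_\lambda,N)$ has cohomology only in positive degrees. The long exact sequence gives (a) and (b).
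\end{proof}

From now on we also write $x$ for the dot $z^*$ of $H$, and the notation $x_r$ includes the dots of $G$ and $H$. Let $J$ be the ideal in $\K(\lambda,\lambda)$ of 2-morphisms which factor through a finite sum of grading shifts of $\one_\lambda$.

\begin{lem}\label{lem:small}
For either choice of $\Pi$, the following hold.
\begin{enumerate}[(a)]
\item $\END(G)=\Pi[z]$ and $\END(H)=\Pi[x]$ are polynomial algebras.
\item An element of $\END(E_iH)$ or $\END(HE_i)$ which commutes with the dot on $E_i$ lies in $\Pi[x_1,x_2]$.
\item $\END(GH)/J$ and $\END(HG)/J$ are both the polynomial algebra $\Pi[x_1,x_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) There is a single pairing, and its basis element is $\flat(\mathrm{id})$.

In (b) and (c) there are two terminal letters, one at the top and one at the bottom. Denote their dots by $u$ and $v$, so that $T=\Pi[u,v]$. In the diagrams below, no two strands of the same colour cross, so dots slide freely.

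(b) There are at most two admissible pairings. One gives $b_0=\flat(\mathrm{id})$. In the other, $b_1$, the $i$-strands form a cap and a cup. The dot on the bottom letter $E_i$ acts on $b_0$ as $u$ and on $b_1$ as $v$. If $\flat(f)=p_0b_0+p_1b_1$ and $f$ commutes with the dot, then $(u-v)p_1=0$. So $p_1=0$ and $f=p_0$.

(c) We treat $GH$; the other case is its mirror image. A pairing is determined by the set $L\subseteq I$ of colours which form a cap and a cup. Let $b_L$ be the corresponding basis element, when $L$ is admissible. The dot $y_j$ on the bottom word $E_\w$ acts on $b_L$ as $v$ if $j\in L$, and as $u$ otherwise. On the image of $\flat$ all the $y_j$ act in the same way, since $\pi y_j=z\pi$. So only $b_\emptyset=\flat(\mathrm{id})$ and $b_I=\pm\flat(\eta\epsilon')$ can occur, and $\END(GH)$ is free over $T$ on $\mathrm{id}$ and $\eta\epsilon'$. By (a) and adjunction, $J\cap\END(GH)=T\,\eta\epsilon'$.
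\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We denote the images of the generators under $\Ev$ by the same symbols as the generators, so that $E_n=H$ and $F_n=G$ up to grading shifts. The letters $i,j$ stand for elements of $I$.

\subsection{Degrees and the formal relations}
For every $\xi$, the nested cups and caps on $E_\xi F_\xi\one_\lambda$ have degree $1+\ol_n$, and those on $F_\xi E_\xi\one_\lambda$ have degree $1-\ol_n$. As $S$ is invariant under $\alpha_n$, the maps $\eta,\epsilon,\eta',\epsilon'$ have the degrees prescribed for colour $n$. The degree of $c_i$ is $S(\lambda)-S(\lambda+\alpha_i)$, so $c_i$ has degree zero once the shifts are inserted. Its rotations $\tau_{ni}$ and $\tau_{in}$ therefore have degree $-i\cdot n$. So $\Ev$ preserves degrees, and the classes of the complexes $\Ev(E_n\one_\lambda)$ and $\Ev(F_n\one_\lambda)$ are given by \eqref{eq:ev}.

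Relation (R1) is clear. Rotation by $180^\circ$ turns the nil-Hecke relations for $z$ and $\partial$ into those for $z^*$ and $-\partial^*$. This gives (R2)--(R4) when all colours are $n$. Rotating the statements of Proposition~\ref{prop:cross}(c) gives (R2) for the colours $(n,i)$ and $(i,n)$, and (R4) for
\begin{equation}\label{eq:easy}
(n,i,j),\qquad(i,j,n),\qquad(n,n,i),\qquad(i,n,n).
\end{equation}
Relation (R5) holds because $\sigma_{in}=c_i$ and $\sigma_{ni}=(c_i^{-1})^*$.

It remains to prove (R3) for $(i,n)$ and $(n,i)$, (R4) for $(i,n,j)$ and $(n,i,n)$, and (R6) for the colour $n$.

\subsection{The quadratic relations}
Slide $A_i(u)$ through each term of $G$ using \eqref{eq:slide}. By Proposition~\ref{prop:cross}(a) and \eqref{eq:prodQ},
\[
GA_i(u)=-(u-z)^{-2}\prod_{j\in I\setminus\{i\}}Q_{ij}(u,z)\,A_i(u)G=Q_{in}(u,z)^{-1}A_i(u)G .
\]
After rotation this becomes
\begin{equation}\label{eq:slideH}
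HA_i(u)=Q_{in}(u,x)A_i(u)H .
\end{equation}

Let $\tr\colon\END(E_iH)\to\END(H)$ be the map which closes the $i$-strand to the left. For $r\geq0$, the diagram $\tr(x_1^r\tau_{ni}\tau_{in})$ is a counterclockwise $i$-circle with $r$ dots which crosses the strand $H$ twice. Slide the dots to the right of $H$. Read along the left arc of the circle, the two crossings are $(c_i^{-1})^*$ and $c_i^*$, so they cancel. Together with the coefficient of $u^{-r-1}$ in \eqref{eq:slideH}, this gives
\[
\tr(x_1^r\tau_{ni}\tau_{in})=Ha_{i,r}=\tr\bigl(x_1^rQ_{in}(x_1,x_2)\bigr).
\]
The difference $\tau_{ni}\tau_{in}-Q_{in}(x_1,x_2)$ commutes with $x_1$. By Lemma~\ref{lem:small}(b), it equals $\sum_{k=0}^dx_1^kp_k$ for some $p_k\in\END(H)$. Hence
\[
\sum_{k=0}^da_{i,r+k}\,p_k=0\qquad\text{for all }r\geq0 .
\]
By Lemma~\ref{lem:small}(a), $\END(H)$ is the polynomial algebra on $x$ and the counterclockwise bubbles of positive degree to the left of $H$. For large $r$, the element $a_{i,r+d}$ is one of these variables, and it occurs nowhere else in the sum. So $p_d=0$, and inductively all $p_k$ vanish. This is (R3) on $E_iH$.

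For $HE_i$, close the $i$-strand to the right. The same argument applies with clockwise bubbles, whose slide through $H$ is obtained by inverting \eqref{eq:slideH}.

\subsection{The cubic relations}
Let $(a,b,c)$ be $(i,n,j)$ or $(n,i,n)$, and consider
\[
D=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2-\delta_{ac}\overline Q_{ab}\colon E_aE_bE_c\to E_cE_bE_a .
\]
The triple $(b,a,c)$ occurs in \eqref{eq:easy}, so $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$ on $E_bE_aE_c$. Using (R3) and then (R2), we find on $E_bE_aE_c$ that
\[
D\tau_1=\tau_1\tau_2\,Q_{ab}(x_2,x_1)-Q_{ab}(x_3,x_2)\,\tau_1\tau_2-\delta_{ac}\overline Q_{ab}\,\tau_1=0 .
\]
Composing with $\tau_1$ once more gives $D\,Q_{ab}(x_1,x_2)=0$.

Since $b\neq a,c$, we have $Dx_2=x_2D$. We also have $Dx_1=x_3D$. This is clear if $a\neq c$. If $a=c$, then (R2) and (R3) give
\[
Dx_1-x_3D=Q_{ab}(x_1,x_2)-Q_{ab}(x_3,x_2)-(x_1-x_3)\overline Q_{ab}=0 .
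\]
Of the two dots in $Q_{ab}(x_1,x_2)$, one lies on a bottom letter $H$, which is terminal. The other can be moved through $D$ to a top letter $E_i$, which is also terminal. So $D$ is killed by a nonzero element of $T$, and $D=0$ by Lemma~\ref{lem:key}.

\subsection{The $\mathfrak{sl}_2$-relations}
Fix $\lambda$, and put $h=\ol_n$ and $\sigma=\sigma_{nn}\colon HG\to GH$. Then $-\sigma$ is the rotation of $\partial$ formed as in the definition of $\beta_G$. Let $-\sigma'\colon GH\to HG$ be the rotation of $\partial$ formed as in the definition of $\beta'_G$. Both have degree zero. We first show that
\begin{equation}\label{eq:modJ}
\sigma\sigma'\equiv\pm1\quad\text{and}\quad\sigma'\sigma\equiv\pm1\pmod J .
\end{equation}
The rotations of the identity of $GG$ factor through $\one_\lambda$. So the nil-Hecke relations imply that dots slide through $\sigma$ and $\sigma'$ modulo $J$. For the same reason, the formula for $s=s^{-1}$ in Proposition~\ref{prop:cross}(d) gives
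\[
\beta_G\equiv\pm(x_1-x_2)\sigma,\qquad\beta'_G\equiv\pm(x_1-x_2)\sigma'\pmod J .
\]
On the other hand, naturality with respect to $\pi$, the quadratic relations and \eqref{eq:prodQ} give
\[
\beta_G\beta'_G\circ(\pi H)=(\pi H)\circ\beta_{E_\w}\beta'_{E_\w}=(\pi H)\circ\prod_{i\in I}Q_{in}(y_i,x)=-(x_1-x_2)^2\circ(\pi H).
\]
By Lemma~\ref{lem:key}(b), $\beta_G\beta'_G=-(x_1-x_2)^2$. Likewise $\beta'_G\beta_G=-(x_1-x_2)^2$. By Lemma~\ref{lem:small}(c), we can cancel $(x_1-x_2)^2$ modulo $J$, which yields \eqref{eq:modJ}.

Now embed $\K(\lambda,\lambda)$ fully in the bounded homotopy category of the Karoubi envelope of $\U(\lambda,\lambda)$. By Theorem~\ref{thm:basis}, the latter has finite-dimensional morphism spaces. It is Krull--Schmidt, and the $\one_\lambda\langle d\rangle$ are indecomposable objects with linearly independent classes in its Grothendieck group. Write
\[
HG\one_\lambda=X\oplus Y,\qquad GH\one_\lambda=X'\oplus Y',
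\]
where $Y$ and $Y'$ are sums of grading shifts of $\one_\lambda$, and $X$ and $X'$ have no such summand. Endomorphisms of $X$ or $X'$ which belong to $J$ lie in the radical. So, by \eqref{eq:modJ}, the component $X\to X'$ of $\sigma$ is an isomorphism. By \eqref{eq:comm},
\begin{equation}\label{eq:mult}
[Y]-[Y']=[h]\,[\one_\lambda].
\end{equation}

Suppose that $h\geq0$. By Lemma~\ref{lem:small}(a) and adjunction, all nonzero 2-morphisms $\one_\lambda\to GH\one_\lambda$ and $GH\one_\lambda\to\one_\lambda$ have degree at least $1+h>0$. No composite of these is the identity, so $Y'=0$. Hence $\sigma$ is a split epimorphism, and we may take $Y$ to be its kernel. By \eqref{eq:mult}, $\HOM(Y,\one_\lambda)$ is a free $\Pi_\lambda$-module on $h$ generators, of degrees $1-h,3-h,\dots,h-1$.

By Lemma~\ref{lem:small}(a), the $\epsilon x_1^k$ with $k\geq0$ generate $\HOM(HG\one_\lambda,\one_\lambda)$ over $\Pi_\lambda$. Their restrictions therefore generate $\HOM(Y,\one_\lambda)$. As $\epsilon x_1^k$ has degree $1-h+2k$, those with $k<h$ already generate it, and so they form a basis. They thus define an isomorphism $Y\to\one_\lambda^{\oplus h}$, up to the grading shifts. With respect to $X\oplus Y$, the 2-morphism in (R6) is now triangular with invertible diagonal entries, so it is invertible.

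The case $h\leq0$ is dual. There $Y=0$, the map $\sigma$ is a split monomorphism with cokernel $Y'$, and the $x_2^k\eta$ with $k<-h$ induce a basis of $\HOM(\one_\lambda,Y')$.

This proves Theorem~\ref{thm:main}(a). Part (b) is Lemma~\ref{lem:key}(a).

\subsection{The extension to complexes}
Let $\mathcal C$ be the dg 2-category of bounded complexes in $\U$, so that $H^0(\mathcal C)=\K$. On 1-morphisms, $\Ev$ takes values in actual complexes and is compatible with their composition in $\mathcal C$. Define a dg 2-category $\mathcal P$ with the same objects and 1-morphisms as $\Ua$ by
\[
\mathcal P(X,Y)^k=\begin{cases}
\mathcal C(\Ev X,\Ev Y)^k&k<0,\\
\{(f,g)\mid f\in\Hom_{\Ua}(X,Y),\ g\text{ a chain map representing }\Ev(f)\}&k=0,\\
0&k>0.
\end{cases}
\]
The differential sends an element $g$ of degree $-1$ to $(0,dg)$. Both compositions are inherited from $\Ua$ and $\mathcal C$, and they are well defined because $\Ev$ is a 2-functor. There are two projections
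\[
\Ua\xleftarrow{\ p\ }\mathcal P\xrightarrow{\ r\ }\mathcal C ,
\]
which are dg 2-functors. By construction $H^0(\mathcal P)=\Ua$ and $H^0(r)=\Ev$. By part (b), $\mathcal P$ has no other cohomology, so $p$ is a quasi-isomorphism on all 2-morphism complexes.

For a dg category $\mathcal A$, let $\Tw(\mathcal A)$ be its pretriangulated hull, the dg category of finite one-sided twisted complexes \cite{BK}. We use the following standard properties.
\begin{itemize}
\item $H^0\Tw(\mathcal A)$ is triangulated. A dg functor induces an exact functor, and a quasi-equivalence induces an equivalence.
\item If $\mathcal A$ is an additive category, placed in degree zero, then $H^0\Tw(\mathcal A)\simeq K^b(\mathcal A)$.
\item If $\mathcal A$ is pretriangulated, then $H^0(\mathcal A)\to H^0\Tw(\mathcal A)$ is an equivalence.
\item There are natural dg functors $\Tw(\mathcal A)\otimes\Tw(\mathcal B)\to\Tw(\mathcal A\otimes\mathcal B)$, coherently associative and unital.
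\end{itemize}
By the last property, applying $\Tw$ to all morphism categories takes dg 2-categories and dg 2-functors to dg 2-categories and dg 2-functors. We obtain 2-functors
\[
K^b(\Ua)\simeq H^0\Tw(\Ua)\longleftarrow H^0\Tw(\mathcal P)\longrightarrow H^0\Tw(\mathcal C)\simeq\K ,
\]
which are the identity on objects and exact on morphism categories. The left arrow is an equivalence on each morphism category, so it is a biequivalence. Composing a quasi-inverse of it with the right arrow gives the required 2-functor. On $H^0(\mathcal P)=\Ua$, the left arrow is the inclusion into $K^b(\Ua)$ and the right arrow is $\Ev$. So the composite extends $\Ev$ up to isomorphism. This proves part (c).\qed

\appendix
\section{The choice of scalars}\label{sec:scalars}

Let $n\geq3$. A \emph{choice of scalars} $Q$ consists of $t_{ij}\in\kk^\times$ for $i\neq j$ in $\hat I$, with $t_{ij}=t_{ji}$ if $i\cdot j=0$. Let $\U_Q$ be given by Definition~\ref{def:KM}, with $Q_{ij}(u,v)$ replaced by $t_{ij}$ if $i\cdot j=0$, and by $t_{ij}u+t_{ji}v$ if $i\cdot j=-1$. By \cite{Br,BHLW}, this includes the 2-categories considered in \cite[Appendix A]{MMV}, whatever their bubble parameters. Put
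\[
\kappa(Q)=\prod_{i\in\hat I}\Bigl(-\frac{t_{i+1,i}}{t_{i,i+1}}\Bigr).
\]

\begin{thm}\label{thm:scalars}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\kappa(Q)=1$.
\item $\U_Q$ is isomorphic to $\tilde\U_\triangle(n)$, by a 2-functor fixing objects and 1-morphisms.
\item There is a 2-functor $\U_Q\to K^b(\tilde\U(n))$ which categorifies $\ev$ and extends to $K^b(\U_Q)$.
\item There is some graded linear 2-functor $\U_Q\to K^b(\tilde\U(n))$.
\end{enumerate}
In particular, if $n$ is odd and $\operatorname{char}\kk\neq2$, there is no evaluation 2-functor for Khovanov and Lauda's choice $t_{ij}=1$.
\end{thm}

\begin{proof}
If $\kappa(Q)=1$, we can choose $o_i\in\kk^\times$ with $t_{i,i+1}o_i=-t_{i+1,i}o_{i+1}$ for all $i\in\hat I$. The substitution $(u,v)\mapsto(o_iu,o_jv)$ turns the polynomial of $\U_Q$ for the pair $(i,j)$ into $g_{ij}Q_{ij}(u,v)$, for some $g_{ij}=g_{ji}\in\kk^\times$. Multiply the dot of colour $i$ by $o_i$, the crossing $\tau_{ii}$ by $o_i^{-1}$, and $\tau_{ij}$ by $g_{ij}$ for $1\leq i<j\leq n$. Fix the other generators. This respects (R1)--(R6), so (a) implies (b). By Theorem~\ref{thm:main}, (b) implies (c), and (c) trivially implies (d).

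Now suppose that $\kappa=\kappa(Q)\neq1$ and that $\Phi\colon\U_Q\to\K$ is a graded linear 2-functor. Let $b_i$ be the counterclockwise $i$-bubble of degree two in $\U_Q$, divided by the one of degree zero. The bubble slides in $\U_Q$ \cite[Section 3]{BHLW} give
\[
E_jb_i-b_iE_j=m_{ij}\,x,\qquad\text{where}\qquad m_{ij}=\begin{cases}2&i=j,\\ t_{ji}/t_{ij}&i\cdot j=-1,\\0&i\cdot j=0.\end{cases}
\]
Compare the expansion of $\det(m_{ij})$ with that of the affine Cartan matrix, whose determinant is zero. Since $m_{i,i+1}m_{i+1,i}=1$, only the terms of the two $n$-cycles differ. They add up to $-\kappa-\kappa^{-1}$ instead of $-2$. Hence
\[
\det(m_{ij})=2-\kappa-\kappa^{-1}=-\kappa^{-1}(\kappa-1)^2\neq0 .
\]

By Theorem~\ref{thm:basis}, the degree-two part of $\END_\K(\one_{\Phi(0)})$ has dimension $n-1$. So $\Phi$ kills some nontrivial combination $b=\sum_{i\in\hat I}\gamma_ib_i$ in weight $0$. As $(m_{ij})$ is invertible, there is a $j$ with $\gamma:=\sum_i\gamma_im_{ij}\neq0$. The left-hand region of $E_j\one_{-\alpha_j}$ has weight $0$, so $\Phi(x)=\gamma^{-1}\Phi(E_jb)$ on this 1-morphism.

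Consequently, on $E_jE_j\one_{-\alpha_j}$ the map $\Phi(x_2)$ is the image of a bubble in the rightmost region, and therefore commutes with $\Phi(\tau)$. The nil-Hecke relations give $\tau x_2\tau=-\tau$ and $\tau^2=0$, so $\Phi(\tau)=0$. Then $\mathrm{id}=x_1\tau-\tau x_2$ is also sent to zero, which means that $\Phi(E_jE_j\one_{-\alpha_j})=0$.

However, (R6) in weight $0$ gives
\[
E_jE_j\one_{-\alpha_j}F_jF_j\cong E_jF_jE_jF_j\one_{\alpha_j},
\]
and by (R6) in weight $\alpha_j$ the right-hand side has a grading shift of $\one_{\alpha_j}$ as a direct summand. So $\one_{\Phi(\alpha_j)}=0$ in $\K$, contradicting Theorem~\ref{thm:basis}. Thus (d) implies (a).

Finally, $\kappa=(-1)^n$ when all $t_{ij}$ equal $1$.
\end{proof}

\end{document}
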